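\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Theta series and uniform sup norm bounds]{Theta series and a short proof of the uniform sup norm bound for Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of Nordentoft's uniform Weyl type bound for the Eisenstein series of level one, in the slightly sharper form
$$E(z,1/2+it)\ll y^{1/2}\,T^{1/3}(\log T)^{5/2},\qquad T=|t|+2,\quad y\geq 1/2.$$
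We write the Eisenstein series as an integral of a suitable theta series, and bound the mean square of the latter by Poisson summation for Gaussians. Neither an approximate functional equation nor a van der Corput lemma is needed.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the size on the critical line of the Eisenstein series
$$E(z,s)=\frac12\sum_{\gcd(m,n)=1}\frac{y^s}{|mz+n|^{2s}},\qquad z=x+iy,$$
when $z$ and $s=1/2+it$ vary simultaneously. Throughout we put $T=|t|+2$.

\subsection{Class group $L$-functions}
One reason to ask for uniformity in $z$ is a formula of Hecke. Let $K$ be an imaginary quadratic field with discriminant $D$ and $\omega_K$ roots of unity, and let $\chi$ be a character of its class group. Then \cite[(22.58)]{IK}
\begin{equation}\label{hecke}
L_K(s,\chi)=\frac{2^{s+1}\zeta(2s)}{\omega_K|D|^{s/2}}\sum_{\mathfrak a}\chi(\mathfrak a)E(z_{\mathfrak a},s),
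\end{equation}
where $\mathfrak a$ runs over the ideal classes and $z_{\mathfrak a}$ is the corresponding Heegner point in the standard fundamental domain $\mathcal F$. Some of these points move into the cusp as $|D|$ grows, so bounds on compact sets are not enough to control the dependence on $D$.

\subsection{The sup norm problem}
For $z$ in a compact set, convexity gives the bound $E(z,1/2+it)\ll T^{1/2+\eps}$. Young \cite{Yo} lowered the exponent to $3/8$ by refining the amplification method of Iwaniec and Sarnak \cite{IS}; see also Huang and Xu \cite{HX}. The exponent $1/3$ goes back to Titchmarsh's work \cite{Ti34} on Epstein zeta functions of diagonal forms. Fomenko \cite{Fo} reproved Titchmarsh's result using Heath-Brown's variant \cite{HB} of the van der Corput method, and Blomer \cite{Bl} obtained the exponent $1/3$ uniformly on compact sets. Finally Nordentoft \cite[Theorem 1.6]{No} followed the dependence on $z$ through the argument of Titchmarsh and Blomer, and proved that
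\begin{equation}\label{nord}
E(z,1/2+it)\ll_\eps y^{1/2}T^{1/3+\eps},\qquad z\in\mathcal F.
\end{equation}

\subsection{Statement of results}
We give a simpler proof of (\ref{nord}), which also replaces $T^\eps$ by a power of $\log T$.

\begin{thm}\label{mainthm}
For all $z=x+iy$ with $y\geq1/2$, in particular for $z\in\mathcal F$, and all $t\in\RR$, we have
$$E(z,1/2+it)\ll y^{1/2}\,T^{1/3}(\log T)^{5/2}$$
with an absolute implied constant.
\end{thm}

Together with (\ref{hecke}) this recovers the following case of \cite[Corollary 1.7]{No}.

\begin{cor}\label{maincor}
For $K$ imaginary quadratic and $|t|\geq1$, we have
$$\sum_\chi|L_K(1/2+it,\chi)|^2\ll_\eps|D|^{1/2+\eps}T^{2/3+\eps}.$$
In particular $L_K(1/2+it,\chi)\ll_\eps|D|^{1/4+\eps}T^{1/3+\eps}$ for each $\chi$.
\end{cor}

\subsubsection{Comparison with earlier proofs}
The proof in \cite{No} passes to sums over boxes by an approximate functional equation, a dyadic decomposition and partial summation. After Weyl differencing the boxes are subdivided again and the sums are replaced by integrals. These are bounded by Titchmarsh's two-dimensional second derivative test, which requires a case analysis of the Hessian.

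We start instead from the expression for $\zeta(2s)E(z,s)$ as a Mellin transform of a theta series, in which one is free to choose a test function on $\CC$. We choose a Gaussian whose phase cancels that of $|u|^{2it}$ to second order at its centre. Differencing and Poisson summation then produce nothing but explicit Gaussians, and the second derivative test gives way to one integral of a positive function. The point $z$ enters this argument only through a single positive lattice sum. The deepest result quoted in the proof of Theorem \ref{mainthm} is the classical bound \cite[Theorem 6.7]{MV}
\begin{equation}\label{zeta}
1/\zeta(1+2it)\ll\log T,\qquad t\in\RR.
\end{equation}

\begin{remark}
The ingredients have a long history. Theta integrals with a free test function are familiar from Tate's thesis \cite{Ta}. Bounding a global integral from above and a local integral from below, for a well chosen test vector, is the strategy of Venkatesh \cite{Ve} and of Michel and Venkatesh \cite{MiVe}. Replacing the phase by a polynomial on short ranges is the method of Weyl, Hardy and Littlewood \cite[Chapter V]{TiBook}. Estimating a theta series by squaring and Poisson summation is also well known; see G\"otze \cite{Go}, whose results Blomer applies to forms in three or more variables. Our contribution is the combination of these ideas through the test function (\ref{psi}) and Proposition \ref{mainprop}, which we have not seen elsewhere.
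\end{remark}

\section{From the sup norm bound to class group $L$-functions}
In this section we deduce Corollary \ref{maincor} from Theorem \ref{mainthm}. Nothing here is used later.

\begin{proof}[Proof of Corollary \ref{maincor}]
Let $\sigma=1+\eps$. Since $y^\sigma\leq E(z,\sigma)$ and $\Im z_{\mathfrak a}\geq1/2$, formula (\ref{hecke}) with $\chi=1$ shows that the class number $h(K)$ satisfies
$$h(K)\ll\sum_{\mathfrak a}\Im z_{\mathfrak a}\ll_\eps|D|^{\sigma/2}\zeta_K(\sigma)\leq|D|^{\sigma/2}\zeta(\sigma)^2.$$
By (\ref{hecke}), orthogonality of characters, Theorem \ref{mainthm} and the bound $\zeta(1+2it)\ll\log T$ for $|t|\geq 1$, we get
\[
\sum_\chi|L_K(1/2+it,\chi)|^2\ll\frac{h(K)}{|D|^{1/2}}\,T^{2/3}(\log T)^7\sum_{\mathfrak a}\Im z_{\mathfrak a}\ll_\eps|D|^{1/2+\eps}T^{2/3+\eps}.\qedhere
\]
\end{proof}

\begin{remark}
In \cite{No} the corollary is also stated for real quadratic fields. There Hecke's formula carries the factor $\Gamma(s)/\Gamma(s/2)^2$, which has size $T^{1/2}$ on the critical line and is lost if one simply inserts a sup norm bound. We make no claim in that case.
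\end{remark}

\section{Eisenstein series as theta integrals}
In this section we reduce Theorem \ref{mainthm} to a mean square estimate, Proposition \ref{mainprop}. From now on all implied constants are absolute. We write $e(a)=e^{2\pi ia}$, and integrals over subsets of $\CC$ are taken with respect to Lebesgue measure.

\subsection{The trivial range}
For $\Re s>1$, Poisson summation in $n$ gives the usual Fourier expansion
$$E(z,s)=y^s+\varphi(s)y^{1-s}+\frac{y^{1-s}}{\zeta(2s)}\sum_{m\geq1}m^{1-2s}\sum_{k\neq0}e(kmx)\int_\RR\frac{e(-kmyr)}{(1+r^2)^s}\,dr.$$
Here $\varphi(s)=\sqrt\pi\,\Gamma(s-1/2)\zeta(2s-1)/(\Gamma(s)\zeta(2s))$, which has modulus one on the critical line by the functional equation of $\zeta$. After two integrations by parts the expansion is valid for $\Re s>0$, and for $s=1/2+it$ the integral is $O(T^2(kmy)^{-2})$. By (\ref{zeta}),
$$E(z,1/2+it)\ll y^{1/2}+y^{-3/2}T^2\log T.$$
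This proves Theorem \ref{mainthm} if $t$ is bounded or if $y\geq|t|$. As $E(z,\bar s)=\overline{E(z,s)}$, we may therefore assume that $t$ exceeds a large absolute constant and that $1/2\leq y\leq t$. We put
$$H=(t/\pi)^{1/6},\qquad\delta=1/\log t,\qquad B=y^{1/2}\log t,$$
and note that $\delta\leq1$ and $H^\delta\ll1$.

\subsection{A lattice sum}
The lattice $\Lambda=y^{-1/2}(\ZZ z+\ZZ)\subset\CC$ has covolume one, and its Epstein zeta function is
$$Z(s):=\sum_{0\neq\lambda\in\Lambda}|\lambda|^{-2s}=2\zeta(2s)E(z,s).$$
For a Schwartz function $f$ on $\CC$ let $\hat f(\xi)=\int_\CC f(u)e(\Re(\xi u))\,du$. The dual of $\Lambda$ under the pairing $\Re(\xi u)$ is $\Lambda^*=i\overline\Lambda$, and Poisson summation reads
\begin{equation}\label{poisson}
\sum_{\lambda\in\Lambda}f(w\lambda)=\frac1{|w|^2}\sum_{\xi\in\Lambda^*}\hat f(\xi/w),\qquad w\in\CC^\times.
\end{equation}
The next lemma is all we need to know about the shape of $\Lambda$. It applies equally to $\Lambda^*$, which is isometric to $\Lambda$.

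\begin{lemma}\label{latticelemma}
We have $\displaystyle\sum_{0\neq\lambda\in\Lambda}\frac1{|\lambda|(1+|\lambda|)^{1+\delta}}\ll B$.
\end{lemma}
\begin{proof}
Write $\lambda=y^{-1/2}(mz+n)$. The terms with $m=0$ contribute at most
$$2y^{1/2}\sum_{n\geq1}\frac1{n(1+ny^{-1/2})}\ll y^{1/2}\log(2+y)\ll B.$$
The other terms contribute at most
$$y^{1+\delta/2}\sum_{m\neq0}\sum_{n\in\ZZ}|mz+n|^{-2-\delta}\ll y^{1+\delta/2}\sum_{m\geq1}(my)^{-1-\delta}\ll\frac1\delta\ll B,$$
where we compared the sum over $n$ with an integral, using $|m|y\geq1/2$.
\end{proof}

\subsection{The test function}
Define $\psi:\CC\to\CC$ by
\begin{equation}\label{psi}
\psi(H^3+v)=e^{-\pi|v|^2/H^2}\,e\big(\Re(v^2/2-H^3v)\big).
\end{equation}
Up to a linear phase this is $e^{-\pi av_1^2}e^{-\pi\bar av_2^2}$, where $v=v_1+iv_2$ and $a=H^{-2}-i$. The Fourier transform of $e^{-\pi ar^2}$ on $\RR$ is $a^{-1/2}e^{-\pi r^2/a}$, so
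$$|\hat\psi(H^3+v)|=|a|^{-1}e^{-\pi|v|^2/(H^2+H^{-2})}.$$
In particular
\begin{equation}\label{size}
|\psi(Hv)|,\ |\hat\psi(Hv)|\leq e^{-|v-H^2|^2},\qquad v\in\CC.
\end{equation}
The phase of $\psi$ is chosen so that there is little cancellation in the integral
$$M(s)=\int_\CC\psi(u)|u|^{2s-2}\,du,$$
which is holomorphic for $\Re s>0$.

\begin{lemma}\label{locallemma}
We have $|M(1/2+it)|\gg1/H$.
\end{lemma}
\begin{proof}
Substitute $u=H^3+Hv=H^3(1+\eta)$, where $\eta=v/H^2$. Since $t=\pi H^6$,
$$H|M(1/2+it)|=\left|\int_\CC\frac{e^{-\pi|v|^2}}{|1+\eta|}\,e\Big(H^6\big(\log|1+\eta|-\Re(\eta-\eta^2/2)\big)\Big)\,dv\right|.$$
The singularity at $\eta=-1$ is integrable, so the region $|\eta|>1/2$ contributes $O(H^2e^{-\pi H^4/8})$. In the region $|\eta|\leq1/2$ the integrand is bounded by $2e^{-\pi|v|^2}$, and by Taylor's formula it tends to $e^{-\pi|v|^2}e(\Re(v^3)/3)$ for fixed $v$ as $t\to\infty$. By dominated convergence $H|M(1/2+it)|$, which depends only on $t$, tends to
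\[
\left|\int_\CC e^{-\pi|v|^2}e(\Re(v^3)/3)\,dv\right|\geq1-\frac{2\pi}3\int_\CC|v|^3e^{-\pi|v|^2}\,dv=\frac12.\qedhere
\]
\end{proof}

\subsection{Reduction to a mean square}
We introduce the theta series and the annulus
$$\Theta(w)=\sum_{\lambda\in\Lambda}\psi(w\lambda),\qquad A=\{w\in\CC:1/H\leq|w|\leq H\}.$$
The following estimate expresses square root cancellation in $\Theta$ on average.

\begin{prop}\label{mainprop}
We have $\int_A|\Theta(w)|^2\,dw\ll H^2B^2$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{mainthm} assuming Proposition \ref{mainprop}]
For $\Re s>1$, termwise integration gives
$$M(s)Z(s)=\int_\CC\big(\Theta(w)-\psi(0)\big)|w|^{2s-2}\,dw.$$
In the range $|w|<1/H$ we apply (\ref{poisson}) to $\Theta$ and replace $w$ by $1/w$. This yields
\begin{equation}\label{rep}
M(s)Z(s)=\int_A\Theta(w)|w|^{2s-2}\,dw+R(\psi,\Lambda,s)+R(\hat\psi,\Lambda^*,1-s),
\end{equation}
where
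$$R(f,L,s)=\int_{|w|>H}\sum_{0\neq\lambda\in L}f(w\lambda)|w|^{2s-2}\,dw-\frac{\pi f(0)H^{2s}}s.$$
The integrals on the right of (\ref{rep}) are entire in $s$, so we may take $s=1/2+it$.

Both terms $R(f,L,\cdot)$ are estimated trivially. By (\ref{size}) the part involving $f(0)$ is $O(H)$. Substituting $v=w\lambda/H$ and using (\ref{size}) and Lemma \ref{latticelemma}, we bound the integral by
$$H\int_\CC|f(Hv)|\sum_{\substack{\lambda\in L\\0<|\lambda|<|v|}}\frac1{|\lambda|}\,\frac{dv}{|v|}\ll HB\int_\CC e^{-|v-H^2|^2}\frac{(1+|v|)^{1+\delta}}{|v|}\,dv\ll H^{1+2\delta}B\ll HB.$$
By Cauchy--Schwarz and Proposition \ref{mainprop}, the integral over $A$ in (\ref{rep}) is at most
$$\left(\int_A\frac{dw}{|w|^2}\right)^{1/2}\left(\int_A|\Theta(w)|^2\,dw\right)^{1/2}\ll HB(\log H)^{1/2}$$
in absolute value. Lemma \ref{locallemma} now gives
$$Z(1/2+it)\ll H^2B(\log H)^{1/2}\ll y^{1/2}t^{1/3}(\log t)^{3/2},$$
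and the theorem follows from (\ref{zeta}).
\end{proof}

\section{A mean square bound for the theta series}
In this section we prove Proposition \ref{mainprop}.

\subsection{Squaring the theta series}
We first bound $|\Theta|^2$ by a sum of positive terms.

\begin{lemma}\label{squarelemma}
For $w\in\CC^\times$ we have
$$|\Theta(w)|^2\leq\frac{H^2}{2|w|^2}\sum_{\mu\in\Lambda}\sum_{\xi\in\Lambda^*}e^{-\pi Q/2},\qquad\text{where }Q=\frac{|w\mu|^2}{H^2}+H^2\left|w\mu+\frac\xi w\right|^2.$$
\end{lemma}
\begin{proof}
Let $f_p(u)=\psi(u+p)\overline{\psi(u)}$. Opening the square and applying (\ref{poisson}), we get
$$|\Theta(w)|^2=\sum_{\mu\in\Lambda}\sum_{\lambda\in\Lambda}f_{w\mu}(w\lambda)=\frac1{|w|^2}\sum_{\mu\in\Lambda}\sum_{\xi\in\Lambda^*}\hat f_{w\mu}(\xi/w).$$
By (\ref{psi}), the function $f_p$ is a Gaussian with linear phase:
$$f_p(H^3-p/2+v)=e^{-\pi|p|^2/(2H^2)}\,e^{-2\pi|v|^2/H^2}\,e\big(\Re(pv-H^3p)\big).$$
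Hence $|\hat f_p(q)|=\frac12H^2e^{-\pi|p|^2/(2H^2)}e^{-\pi H^2|p+q|^2/2}$, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{mainprop}}
By Lemma \ref{squarelemma} it suffices to show that
\begin{equation}\label{goal}
\sum_{\mu\in\Lambda}\sum_{\xi\in\Lambda^*}\int_Ae^{-\pi Q/2}\,\frac{dw}{|w|^2}\ll B^2.
\end{equation}

If $\mu\xi=0$, then $Q\geq|\mu|^2+|\xi|^2$ for $w\in A$. By Lemma \ref{latticelemma} these terms contribute
$$\ll\log H\sum_{\lambda\in\Lambda}e^{-|\lambda|^2}\ll(1+B)\log H\ll B^2.$$

Now let $\mu\xi\neq0$. The definition of $Q$ and the triangle inequality give $|w\mu|\leq H\sqrt Q$ and $|\xi/w|\leq2H\sqrt Q$. Thus for $w\in A$,
$$(1+|\mu|)(1+|\xi|)=\big(|w|+|w\mu|\big)\big(|w|^{-1}+|\xi/w|\big)\ll H^2(1+Q).$$
Since $\pi/2>1$ and $H^\delta\ll1$, it follows that
\begin{equation}\label{decay}
e^{-\pi Q/2}\ll\frac{e^{-Q}}{(1+Q)^{1+\delta}}\ll\frac{H^2\,e^{-H^2|w\mu+\xi/w|^2}}{(1+|\mu|)^{1+\delta}(1+|\xi|)^{1+\delta}}.
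\end{equation}
To integrate this, write $w=\sqrt{-\xi/\mu}\;e^{\rho+i\theta}$. Then $dw/|w|^2=d\rho\,d\theta$ and
$$|w\mu+\xi/w|^2=4|\mu\xi|\,|\sinh(\rho+i\theta)|^2=4|\mu\xi|(\sinh^2\rho+\sin^2\theta).$$
This has period $\pi$ in $\theta$, and it is at least $|\mu\xi|(\rho^2+\theta^2)$ for $|\theta|\leq\pi/2$. Therefore
\begin{equation}\label{volume}
\int_\CC e^{-H^2|w\mu+\xi/w|^2}\frac{dw}{|w|^2}\leq2\int_{\RR^2}e^{-H^2|\mu\xi|(\rho^2+\theta^2)}\,d\rho\,d\theta=\frac{2\pi}{H^2|\mu\xi|}.
\end{equation}
By (\ref{decay}), (\ref{volume}) and Lemma \ref{latticelemma}, the terms with $\mu\xi\neq0$ contribute
$$\ll\sum_{0\neq\mu\in\Lambda}\frac1{|\mu|(1+|\mu|)^{1+\delta}}\sum_{0\neq\xi\in\Lambda^*}\frac1{|\xi|(1+|\xi|)^{1+\delta}}\ll B^2.$$
This establishes (\ref{goal}), and with it Proposition \ref{mainprop} and Theorem \ref{mainthm}.\qed

\begin{thebibliography}{99}
\bibitem{Bl} V. Blomer, \emph{Epstein zeta-functions, subconvexity, and the purity conjecture}, J. Inst. Math. Jussieu \textbf{19} (2020), 581--596.
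\bibitem{Fo} O. M. Fomenko, \emph{The order of the Epstein zeta-function in the critical strip}, Zap. Nauchn. Sem. POMI \textbf{263} (2000), 205--225; English transl., J. Math. Sci. \textbf{110} (2002), 3150--3163.
\bibitem{Go} F. G\"otze, \emph{Lattice point problems and values of quadratic forms}, Invent. Math. \textbf{157} (2004), 195--226.
\bibitem{HB} D. R. Heath-Brown, \emph{The growth rate of the Dedekind zeta-function on the critical line}, Acta Arith. \textbf{49} (1988), 323--339.
\bibitem{HX} B. Huang and Z. Xu, \emph{Sup-norm bounds for Eisenstein series}, Forum Math. \textbf{29} (2017), 1355--1369.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ., vol. 53, 2004.
\bibitem{IS} H. Iwaniec and P. Sarnak, \emph{$L^\infty$ norms of eigenfunctions of arithmetic surfaces}, Ann. of Math. (2) \textbf{141} (1995), 301--320.
\bibitem{MiVe} P. Michel and A. Venkatesh, \emph{The subconvexity problem for $\mathrm{GL}_2$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{111} (2010), 171--271.
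\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative number theory I. Classical theory}, Cambridge University Press, 2007.
\bibitem{No} A. C. Nordentoft, \emph{Hybrid subconvexity for class group $L$-functions and uniform sup norm bounds of Eisenstein series}, Forum Math. \textbf{33} (2021), 39--57. Statements are cited from arXiv:1903.03932.
\bibitem{Ta} J. Tate, \emph{Fourier analysis in number fields and Hecke's zeta-functions}, in Algebraic number theory (J. W. S. Cassels and A. Fr\"ohlich, eds.), Academic Press, 1967, 305--347.
\bibitem{Ti34} E. C. Titchmarsh, \emph{On Epstein's zeta-function}, Proc. London Math. Soc. (2) \textbf{36} (1934), 485--500.
\bibitem{TiBook} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.
\bibitem{Ve} A. Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. (2) \textbf{172} (2010), 989--1094.
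\bibitem{Yo} M. P. Young, \emph{A note on the sup norm of Eisenstein series}, Q. J. Math. \textbf{69} (2018), 1151--1161.
\end{thebibliography}
\end{document}
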